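\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title{Classical Power Spectra Fix the Correlations of Random Eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hortikar and Srednicki argued that gaussian random eigenfunctions reproduce
the Feingold--Peres formula for mean-square matrix elements when their
covariance is a sum over classical paths. We find all the ensembles which
reproduce this formula. For a particle on a compact manifold, with scalar and
vector potentials and with periodic orbits of measure zero, we prove that a
normalized ensemble obeying Bessel's inequality gives the classical power
spectra of the functions of position if and only if its covariance, smoothed
on the energy scale $\hbar$, is that of Hortikar and Srednicki, up to a
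unitary transformation acting within cells of vanishing size. Agreement at
one arbitrarily poor frequency resolution is enough. It forces agreement at
every fixed resolution, and it fixes the smoothed cyclic products of matrix
elements of every order. No diagonal approximation is used.
\end{abstract}

\maketitle

The size of a transition matrix element in a classically chaotic system can be
predicted from the classical power spectrum of the observable \cite{fp,wilk},
or from a model in which the eigenfunctions are gaussian random waves
\cite{berry}. The second prediction depends on the covariance given to the
waves, and Austin and Wilkinson \cite{aw} asked whether it is compatible with
the first. Hortikar and Srednicki \cite{hs} showed, within the diagonal
approximation, that the two agree when Berry's covariance is replaced by a sum
over classical paths \cite{hs0}. They described this replacement as necessary,
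but their calculation addresses only its sufficiency. The choice still
matters: Ye and Wang \cite{yw} recently used Berry's covariance for this
purpose, and reported a persistent discrepancy with numerical data. Here we
solve the inverse problem. We show that the power spectra of position
observables determine the covariance, apart from a local gauge freedom which
cannot be removed, and that they also determine the higher cyclic correlations
of the matrix elements.

Earlier work goes from the wave functions to the matrix elements. For exact
eigenfunctions, smoothed forms of the power-spectrum formula were proved by
Zelditch \cite{zel} and by Combescure and Robert \cite{cr}. Gaussian ensembles
built from the Green's function were developed further by Urbina and Richter
\cite{ur}. In the opposite direction, the nearest result we know is the
converse of Egorov's theorem due to Duistermaat and Singer \cite{ds}, which
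starts from an isomorphism of whole algebras of pseudodifferential operators.
We will be given only second moments of functions of position. We will not
assume that the ensemble comes from any hamiltonian, or that it has any
semiclassical structure.

We first fix the setting and recall the two predictions. Let $M$ be a compact
connected Riemannian manifold without boundary, of dimension $f\ge2$, and let
\begin{equation}
H=\tfrac12(-i\hbar\nabla-{\bf a})^2+V ,
\end{equation}
where the function $V$ and the vector field ${\bf a}$ are smooth and real. Let
$E$ be a regular value of the classical hamiltonian, with a nonempty energy
surface $\Sigma$. We label a point of $\Sigma$ by its position and velocity,
$z=(q,u)$. The flow is $\Phi_tz=(q_t,u_t)$, and $\langle\cdots\rangle$ is the
average over the normalized Liouville measure $\mu$. Our only dynamical
assumption is that the periodic orbits have measure zero, as they do in every
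ergodic system.

With $\bar\rho(E)$ the semiclassical density of states, the Heisenberg time is
$\tau_{\rm H}=2\pi\hbar\bar\rho(E)$, and the number of levels per unit
frequency is $n=\tau_{\rm H}/2\pi\propto\hbar^{1-f}$. We write
\begin{equation}
D_0=(H-E)/\hbar,\qquad \tr_n=n^{-1}\tr,\qquad \|Y\|_2^2=\tr_nY^*Y,\qquad
\hat k(\epsilon)=\int dt\,k(t)e^{-it\epsilon},
\end{equation}
and $\|Y\|$ is the operator norm. Arrows denote limits along a fixed sequence
$\hbar\to0$, unless another limit is indicated. For a function $A$ on $M$,
possibly complex, the Feingold--Peres prediction for the mean-square matrix
element is
\begin{equation}
\frac1{\tau_{\rm H}}\int dt\,e^{i\omega t}\langle A(q_t)\bar A(q)\rangle,
\qquad \hbar\omega=E_\beta-E_\alpha .
\label{fp}
\end{equation}

A random-wave ensemble consists, for each $\hbar$, of energies
$E_\alpha=E+\hbar\epsilon_\alpha$ and positive trace-class operators
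$C_\alpha$ on $L^2(M)$. The kernel of $C_\alpha$ is the expected value of
$\psi_\alpha(q')\bar\psi_\alpha(q)$. Averaging over independent waves gives
the second prediction,
\begin{equation}
{\mathbb E}\,|A_{\alpha\beta}|^2=\tr(C_\alpha AC_\beta\bar A).
\label{gauss}
\end{equation}
As in \cite{hs}, the right-hand side is what we compare with eq.~(\ref{fp});
we use it for all pairs, including $\alpha=\beta$. Define the smoothed
covariance $C(g)=\sum_\alpha g(\epsilon_\alpha)C_\alpha$. We call the ensemble
{\it admissible} if, for every Schwartz function $g$, the operator $C(g)$ is
of trace class and
\begin{equation}
\sum_\alpha C_\alpha\le1,\qquad \tr_nC(g)\to\int d\epsilon\,g(\epsilon).
\label{adm}
\end{equation}
The first condition is Bessel's inequality, which holds for the covariances of
any random orthonormal system. The second says that normalized waves occur
with the correct mean density.

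To compare the predictions, multiply each by
$n^{-1}\overline{\hat l(\epsilon_\alpha)}\hat k(\epsilon_\beta)$ and sum over
$\alpha$ and $\beta$. In eq.~(\ref{fp}) each sum becomes $n\int d\epsilon$.
Agreement then means that
\begin{equation}
\tr_n\big[C(\hat l)^*A\,C(\hat k)B\big]\to
2\pi\int dt\,\bar l(t)k(t)\,\langle A(q_t)B(q)\rangle
\label{agree}
\end{equation}
with $B=\bar A$. If this holds for all smooth $A$, polarization and uniform
approximation extend it to all continuous $A$ and $B$. (For real covariances
and ${\bf a}=0$, both sides are symmetric in $A$ and $B$, and real observables
suffice.)

The exact eigenfunctions of $H$ give an ensemble with $C(g)=g(D_0)$. For it we
use the semiclassical trace formula \cite{trace}: when periodic orbits have
measure zero, $g$ is a Schwartz function, and $F$ is a semiclassical
pseudodifferential operator of order zero with principal symbol $F_0$,
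\begin{equation}
\tr_n[g(D_0)F]\to\langle F_0\rangle\int d\epsilon\,g(\epsilon).
\label{weyl}
\end{equation}
This ensemble is therefore admissible. It also obeys eq.~(\ref{agree}) for
$k,l\in C_c^\infty({\mathbb R})$. To see this, write
$A\hat k(D_0)=\int dt\,k(t)e^{-itD_0}\,(e^{itD_0}Ae^{-itD_0})$. After a
harmless energy cutoff, Egorov's theorem gives the last factor the symbol
$A(q_t)$, and eq.~(\ref{weyl}) applies.

The covariance of Hortikar and Srednicki is the smeared operator
$\delta(E_\alpha-H)/\bar\rho$, whose stationary-phase evaluation is their sum
over paths. To make it precise, take $\epsilon_\alpha=\alpha/n$ with
$\alpha\in{\mathbb Z}$, and
\begin{equation}
C_\alpha=n^{-1}\tau_{\rm c}\,w\big(\tau_{\rm c}(D_0-\epsilon_\alpha)\big).
\label{hs}
\end{equation}
Here $w\ge0$ has unit integral, $\hat w$ is smooth and supported in $[-1,1]$,
and the time cutoff obeys $\tau_{\rm c}\to\infty$ and
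$\tau_{\rm c}\le\tau_{\rm H}$. Poisson summation gives $\sum C_\alpha=1$. The
mean value theorem then shows that $C(g)-g(D_0)$ is a function of $D_0$
bounded by $1/\tau_{\rm c}$ times a fixed rapidly decreasing function. Thus
this ensemble is admissible, and $\|C(g)-g(D_0)\|_2\to0$.

One more definition is needed. A {\it local gauge transformation} is a
sequence of unitary operators $W$ on $L^2(M)$, each commuting with the
indicator functions of the cells of a finite partition of $M$, where the
largest cell diameter tends to zero with $\hbar$. We will prove that, for an
admissible ensemble, the following three statements are equivalent.

(a) For some $t_0>0$, eq.~(\ref{agree}) holds with $B=\bar A$ for all
$A\in C^\infty(M)$ and all $k,l\in C_c^\infty(-t_0,t_0)$.

(b) For every $r\ge2$, all continuous $A_1,\dots,A_r$, and all Schwartz
functions $k_1,\dots,k_r$,
\begin{multline}
\tr_n\big[A_1C(\hat k_1)\cdots A_rC(\hat k_r)\big]\to
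2\pi\int d^rt\;\delta(t_1+\cdots+t_r)\,k_1(t_1)\cdots k_r(t_r)\\
\times\big\langle A_1(q)A_2(q_{-t_1})\cdots
A_r(q_{-t_1-\cdots-t_{r-1}})\big\rangle .
\label{cyc}
\end{multline}

(c) There is a local gauge transformation $W$ such that, for every Schwartz
function $g$,
\begin{equation}
\|C(g)-Wg(D_0)W^*\|_2\to0 .
\label{gauge}
\end{equation}

Statement (a) compares the two predictions only at the frequency resolution
$1/t_0$, which may be as poor as we like. The case $r=2$ of (b) compares them
at every fixed resolution. For larger $r$, the left-hand side of
eq.~(\ref{cyc}) is the smoothed average of the cyclic product
$(A_1)_{\alpha_r\alpha_1}(A_2)_{\alpha_1\alpha_2}\cdots
(A_r)_{\alpha_{r-1}\alpha_r}$, of the kind studied by Foini and Kurchan
\cite{fk}. In (c) the error is small in the relative sense, since
$\|g(D_0)\|_2^2\to\int|g|^2$.

Clearly (b) implies (a). So does (c), because $\|W^*AW-A\|\to0$ and the exact
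eigenfunctions obey eq.~(\ref{agree}). In particular, the ensemble (\ref{hs})
obeys (a), even with $\tau_{\rm c}=\tau_{\rm H}$. The new content is the
converse. From now on we assume (a). We will reconstruct from the ensemble a
time evolution, then a velocity, then the classical flow, and finally $W$.

It is convenient to work in an algebra where the limit has already been taken.
Fix a free ultrafilter on the sequence of values of $\hbar$, and write $\lim$
for limits along it. Let ${\mathfrak B}$ be the algebra of norm-bounded
sequences of operators on $L^2(M)$, and let ${\mathfrak I}$ be the ideal of
those for which $\tr_n|Y|$ is also bounded. This ideal contains $C(g)$ for
every Schwartz function $g$, since $|g|$ has a Schwartz majorant. With the
inner product $\lim\tr_nY^*Z$, and modulo null vectors, ${\mathfrak I}$ is a
Hilbert algebra. The only axiom which needs comment is the density of
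products. If $\Pi$ is the spectral projection of $|Y|$ for $(\eta,\infty)$,
then $\Pi\in{\mathfrak I}$ and $\|Y-Y\Pi\|_2^2\le\eta\tr_n|Y|$, which proves
it.

By the structure theorem for Hilbert algebras \cite{dix}, the operators on the
completion which commute with all right multiplications form a von Neumann
algebra ${\cal M}$, with a faithful normal semifinite trace such that
\begin{equation}
\Tr(YZ)=\lim\tr_n(YZ),\qquad Y,Z\in{\mathfrak I}.
\end{equation}
Left multiplication is a $*$-homomorphism from ${\mathfrak B}$ to ${\cal M}$,
and we use the same symbol for a sequence and its image. The image of
$Y\in{\mathfrak I}$ vanishes exactly when $\lim\|Y\|_2=0$. In ${\cal M}$ we
write $(Y,Z)=\Tr Y^*Z$ and $\|Y\|_2^2=(Y,Y)$.

We now obtain the time evolution. By Bessel's inequality, $g\mapsto C(g)$ is a
completely positive contraction on $C_0({\mathbb R})$. Hence, at each $\hbar$,
\begin{equation}
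C(|g|^2)-C(g)^*C(g)\ge0 .
\label{ks}
\end{equation}
Take $g=\hat k$ with $k\in C_c^\infty(-t_0,t_0)$. By eq.~(\ref{adm}) and by
eq.~(\ref{agree}) with $A=B=1$, the value of $\tr_n$ on this positive operator
tends to $\int|\hat k|^2-2\pi\int|k|^2=0$. The operator therefore vanishes in
${\cal M}$, and the same holds with $\bar g$ in place of $g$. Choi's theorem
\cite{choi} says that the functions with these two properties form a
$C^*$-algebra on which the map is multiplicative. The functions $\hat k$
generate $C_0({\mathbb R})$, so $C$ is a $*$-homomorphism into ${\cal M}$.
(This is an asymptotic form of the composition rule considered in \cite{ur}.)
Consequently there are a projection $P\in{\cal M}$ and a self-adjoint operator
$D$, affiliated with ${\cal N}=P{\cal M}P$, such that $C(g)=g(D)$. All
functions of $D$ are taken to vanish on the range of $1-P$.

Eqs.~(\ref{adm}) and (\ref{ks}) give $\Tr|g(D)|^2\le\int|g|^2$ for all
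Schwartz functions $g$, with equality for the functions $\hat k$ just used. A
nonzero $\hat k$ is entire, and so has only isolated zeros. It follows that the
trace of the spectral measure of $D$ is Lebesgue measure:
\begin{equation}
\Tr g(D)=\int d\epsilon\,g(\epsilon).
\label{leb}
\end{equation}
Since the trace is faithful, we also get a cancellation rule: for any nonzero
$k\in C_c^\infty({\mathbb R})$,
\begin{equation}
Y\hat k(D)=0\quad\Longrightarrow\quad YP=0 .
\label{cancel}
\end{equation}

For $k,l\in C_c^\infty(-t_0,t_0)$, our hypothesis now reads
\begin{equation}
\Tr\big[\hat l(D)^*A\,\hat k(D)B\big]
=2\pi\int dt\,\bar l(t)k(t)\langle A(q_t)B(q)\rangle .
\label{two}
\end{equation}
Let $|s|<t_0/2$, and let $g=\hat m$ with $m\in C_c^\infty(-t_0/2,t_0/2)$.
Choose $l(t)=\bar m(s-t)$, and let $k$ tend to a delta function at $s$. With
$A_s=e^{isD}Ae^{-isD}$, we find
\begin{equation}
\Tr[g(D)A_sB]=\langle A(q_s)B(q)\rangle\int d\epsilon\,g(\epsilon).
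\label{corr}
\end{equation}
Apply this at $s=0$ to the pairs $(\bar A,A)$ and $(|A|^2,1)$, with
$g=|\hat k|^2$ and $k\in C_c^\infty(0,t_0/2)$. The difference of the two
results is $\|(1-P)A\hat k(D)\|_2^2=0$. By eq.~(\ref{cancel}), $P$ commutes
with every $A$. We can thus work in ${\cal N}$, writing $A$ for $AP$.

Next we construct the velocity. Say that $Y\in{\cal N}$ has range at most
$\lambda$ if $AYB=0$ whenever the supports of $A$ and $B$ are more than
$\lambda$ apart. Let $u_{\max}$ be the largest speed on $\Sigma$, and let
$|s|<t_0$. If the supports are more than $u_{\max}|s|$ apart, and $k$ is
supported close enough to $s$, then eq.~(\ref{two}) gives
$\|A\hat k(D)B\|_2=0$. Hence $e^{-isD}$ has range at most $u_{\max}|s|$.

We use a standard estimate for operators of finite range. If $Y$ has range at
most $\lambda$, and $A$ is real with Lipschitz constant $L_A$, then $[A,Y]$
also has range at most $\lambda$, and
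\begin{equation}
\|[A,Y]\|\le8\lambda L_A\|Y\| .
\label{range}
\end{equation}
To verify the bound, put $b=\lambda L_A$, and let $\Pi_j$ be the spectral
projection of $A$ for $[jb,(j+1)b)$. Then $\Pi_jY\Pi_{j'}=0$ for
$|j-j'|\ge3$. The operator $A'=\sum jb\,\Pi_j$ is within $b$ of $A$, and
$[A',Y]=\sum_{|m|\le2}mb\sum_j\Pi_{j+m}Y\Pi_j$ has norm at most $6b\|Y\|$.
This gives eq.~(\ref{range}).

Applying eq.~(\ref{range}) once and then twice, we have, for real smooth $A$
and $B$,
\begin{equation}
\|[e^{isD},A]\|\le8u_{\max}L_A|s|,\qquad
\|[B,[e^{isD},A]]\|\le64u_{\max}^2L_AL_Bs^2 .
\end{equation}
The first bound implies that $A$ preserves the domain of $D$, and that
$\dot A=i[D,A]$ is an element of ${\cal N}$ with norm at most $8u_{\max}L_A$.
It is the strong limit, as $s\to0$, of both $[e^{isD},A]/s$ and $(A_s-A)/s$.
The second bound then shows that $\dot A$ commutes with every $B$.

Embed $M$ isometrically in a euclidean space \cite{nash}, with coordinate
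functions $x^j$, and regard tangent vectors as vectors in that space. The
operators $v^j=\dot x^j$ are bounded and self-adjoint, and they commute with
all functions of position. The Leibniz rule gives the chain rule for
polynomials in the $x^j$. Approximating in $C^1$ an extension of $A$ which is
locally constant in the normal directions, we get
\begin{equation}
\dot A=\sum_jv^j\,\nabla^jA .
\label{chain}
\end{equation}

So far the $v^j$ need not commute with each other, and we know nothing about
the forces. The key step is to show that they act as the classical velocity.
The idea is borrowed from optimal transport, where a gradient field has the
least kinetic energy among all velocity fields which produce a given motion of
the density \cite{bb}. Here the relevant gradient is that of the action.

Choose $I=(0,t_1)$, with $t_1<t_0/2$ so small that trajectories of duration
$t\in I$ and speed below $2u_{\max}$ are determined smoothly by their
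endpoints. Then $(t,z)\mapsto(t,q,q_{-t})$ embeds $I\times\Sigma$ in
$I\times M\times M$. Hamilton's principal function, multiplied by a cutoff, is
a smooth real function $S(t,x,y)$ on the latter space which satisfies
\begin{equation}
\nabla_xS(t,q,q_{-t})=u+{\bf a}(q).
\label{hj}
\end{equation}

For $F(t,x,y)=k(t)A(x)B(y)$, with $k\in C_c^\infty(I)$, define
\begin{equation}
JF=A\,\hat k(D)B .
\end{equation}
We regard $F$ also as a function on $I\times\Sigma$, by restriction.
Eq.~(\ref{two}) and the invariance of $\mu$ say that $J$ preserves inner
products, if $I\times\Sigma$ is given the measure $2\pi\,dt\,d\mu$. Sums of
such products approximate every $F\in C_c^\infty(I\times M\times M)$ in $C^1$,
and the restrictions of these functions include all of
$C_c^\infty(I\times\Sigma)$. Thus $J$ extends to an isometry from
$L^2(I\times\Sigma)$ into $L^2({\cal N},\Tr)$. For products,
eq.~(\ref{chain}) and $\widehat{k'}=i\epsilon\hat k$ give
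\begin{equation}
iD\,JF=J(\partial_tF)+\sum_jv^jJ(\nabla_x^jF),
\label{transport}
\end{equation}
where $\partial_t$ is taken at fixed $x$ and $y$. Since $D$ is closed, this
holds for every $F\in C_c^\infty(I\times M\times M)$.

Now take a real $k\in C_c^\infty(I)$ with $2\pi\int k^2=1$, and set
$\xi=Jk=\hat k(D)$. The symmetry of $D$ gives
$(\xi,iDJ(kS))+(iD\xi,J(kS))=0$. With eqs.~(\ref{hj}) and (\ref{transport}),
this becomes
\begin{equation}
\sum_j\big(v^j\xi,\,J(k[u^j+a^j])\big)
=-2\pi\int dt\,\langle\partial_t(k^2S)\rangle
=\langle u\cdot(u+{\bf a})\rangle .
\label{cross}
\end{equation}
The second equality holds because the total time derivative of
$k^2S(t,q_t,q)$ along a trajectory is
$\partial_t(k^2S)+k^2u_t\cdot(u_t+{\bf a}(q_t))$, and its integral over $t$ is
zero.

Two more relations follow from eq.~(\ref{corr}) with $g=|\hat k|^2$.
Differentiating at $s=0$, with $A=x^j$ and $B=a^j$, gives the first of
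\begin{equation}
\big(v^j\xi,J(ka^j)\big)=\langle u^ja^j\rangle,\qquad
\|v^j\xi\|_2^2=\langle(u^j)^2\rangle .
\label{norms}
\end{equation}
For the second, expand the square and use
$\Tr[g(D)AA_s]=\Tr[g(D)A_{-s}A]$ to get
$\|(A_s-A)\xi\|_2^2=\langle(A(q_s)-A(q))^2\rangle$ for $A=x^j$. Then divide by
$s^2$ and let $s\to0$. Combining eqs.~(\ref{cross}) and (\ref{norms}) with the
isometry of $J$, we find
\begin{equation}
\sum_j\|v^j\xi-J(ku^j)\|_2^2
=\langle|u|^2\rangle-2\langle|u|^2\rangle+\langle|u|^2\rangle=0 .
\label{key}
\end{equation}
Multiplication by $v^j$ commutes with multiplication by $A$ on the left and by
$B$ on the right. By linearity and density, therefore,
\begin{equation}
v^jJF=J(u^jF)\qquad\hbox{for all }F\in L^2(I\times\Sigma).
\label{vel}
\end{equation}

The classical flow now follows. Eq.~(\ref{vel}) gives $[v^j,v^{j'}]\xi=0$, so
the $v^j$ commute, by eq.~(\ref{cancel}). For a continuous function $b$ of
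position and velocity we can then form $\Op(b)=b(x,v)$. Polynomial
approximation shows that $\Op(b)JF=J(bF)$. If $b$ vanishes on $\Sigma$, then
$\Op(b)\xi=0$, and so $\Op(b)=0$. Thus $\Op$ is a representation of
$C(\Sigma)$ in ${\cal N}$ which extends that of the functions of position.

Using eq.~(\ref{vel}), we can write eq.~(\ref{transport}) as
\begin{equation}
iD\,JF=-\frac{d}{ds}JF_s\Big|_{s=0},\qquad F_s(t,z)=F(t-s,\Phi_{-s}z),
\end{equation}
for $F\in C_c^\infty(I\times\Sigma)$, since this shift leaves $y=q_{-t}$
fixed. Hence $e^{-isD}JF=JF_s$ for as long as the support remains inside
$I\times\Sigma$. Taking $F=k(t)b(z)$, and cancelling $\xi$ on the right, we
obtain
\begin{equation}
e^{-isD}\Op(b)=\Op(b\circ\Phi_{-s})\,e^{-isD}.
\label{egorov}
\end{equation}
This holds at first for smooth $b$ and for $s$ in an interval independent of
$b$. Continuity and the group law extend it to all $b\in C(\Sigma)$ and all
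$s$.

To compute traces, we need one further identity: for bounded integrable $g$,
\begin{equation}
\Tr[\Op(b)g(D)]=\langle b\rangle\int d\epsilon\,g(\epsilon).
\label{trace}
\end{equation}
By eq.~(\ref{leb}), both sides are continuous in the $L^1$ norm of $g$. It is
therefore enough to take $g=\hat m$ with $m\in C_c^\infty({\mathbb R})$, and we
can treat separately the part of $m$ near zero and the rest. The isometry of
$J$ gives eq.~(\ref{trace}) for $g=\hat k\,\overline{\hat l}$ with
$k,l\in C_c^\infty(I)$. Letting $l$ tend to a delta function at $t_1/2$ covers
every $m$ supported in $(-t_1/2,t_1/2)$.

If instead the support of $m$ excludes zero, we must show that the trace
vanishes. The set $Z$ of points having a period in the support of $m$ is
closed, and it has measure zero by assumption. Each point outside $Z$ has a
neighborhood $U$ which is disjoint from $\Phi_tU$ for all $t$ in the support
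of $m$. For $b\ge0$ supported in $U$, eq.~(\ref{egorov}) gives
$\Op(\sqrt b)\,\hat m(D)\Op(\sqrt b)=0$, so the trace vanishes. A partition of
unity extends this to every $b$ supported away from $Z$. Any other $b$ is a
limit in $L^2(\mu)$ of a uniformly bounded sequence $b_j$ of such functions.
We have $\|\Op(b-b_j)\xi\|_2^2=\langle|b-b_j|^2\rangle$, and $\xi$ has dense
range. Hence $\Op(b_j)$ converges strongly to $\Op(b)$, and the traces
converge. This proves eq.~(\ref{trace}).

In $\Tr[A_1\hat k_1(D)\cdots A_r\hat k_r(D)]$, write each of the first $r-1$
functions of $D$ as $\int dt\,k_j(t)e^{-itD}$. Move the exponentials to the
right with eq.~(\ref{egorov}), and apply eq.~(\ref{trace}). The result is the
right-hand side of eq.~(\ref{cyc}). It does not depend on the ultrafilter, so
the ordinary limit exists, and (b) is proved. Note that (b) then holds for the
exact eigenfunctions as well.

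It remains to construct $W$. We use the following consequence of Connes'
theorem \cite{connes}, in the form given by Jung \cite{jung}. Suppose that
finitely many self-adjoint elements generate an injective von Neumann algebra
with a faithful normal tracial state. Consider two uniformly bounded sequences
of tuples of hermitian matrices, with matching sizes, whose normalized joint
moments converge to the moments of these elements. Then the two sequences are
unitarily conjugate, up to errors which tend to zero in the normalized
Hilbert--Schmidt norm.

Let ${\cal A}\subset{\cal N}$ be the von Neumann algebra generated by the
operators $\Op(b)$ and $e^{isD}$. By eq.~(\ref{egorov}), it is the weak
closure of a representation of the crossed product
$C(\Sigma)\rtimes{\mathbb R}$. This $C^*$-algebra is nuclear, and so
${\cal A}$ is injective \cite{connes}. The same is then true of $Q{\cal A}Q$,
for any projection $Q\in{\cal A}$ of finite trace, and of every von Neumann
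subalgebra of $Q{\cal A}Q$.

Fix a partition of $M$ into $N$ cells, with nonempty interiors and with
boundaries of zero volume, and let $\chi_\nu$ be their indicator functions. If
$A$ and $A'$ are continuous and $|\chi_\nu-A|\le A'$, then
\begin{equation}
\|(\chi_\nu-A)C(g)\|_2^2\le\tr_n[C(g)^*A'^2C(g)]\to
\langle A'^2\rangle\int|g|^2 .
\end{equation}
The limit can be made arbitrarily small, because the projection of $\mu$ to
$M$ is absolutely continuous. Thus eq.~(\ref{cyc}) remains true with indicator
functions among the $A_j$, and $\chi_\nu P$ belongs to ${\cal A}$.

We return to finite $\hbar$ and cut the problem down to finite matrices. Put
\begin{equation}
g_0(\epsilon)=(1+i\epsilon)e^{-\epsilon^2},\qquad G=C(g_0),\qquad
R=\sum_\nu\chi_\nu(G^*G+GG^*)\chi_\nu .
\end{equation}
Let $Q$ be the spectral projection of $R$ for $(\eta,\infty)$. We choose
$\eta>0$ to be less than the norm of the image of $R$ in ${\cal A}$, and not
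one of its countably many eigenvalues. Then $Q$ has rank $O(n/\eta)$ and
commutes with each $\chi_\nu$. Also $\|G\chi_\nu(1-Q)\|\le\sqrt\eta$, and the
same bound holds for $G^*$. Using $\|Y\|_2^2\le\|Y\|\tr_n|Y|$, we get
\begin{equation}
\|G-QGQ\|_2\le2\big(N\sqrt\eta\,\tr_n|G|\big)^{1/2}.
\label{cut}
\end{equation}
Define $G_0$, $R_0$ and $Q_0$ in the same way, starting from $g_0(D_0)$.

Consider the matrices $Q\chi_\nu$ and $QGQ$, acting on the range of $Q$.
Because $\eta$ is not an eigenvalue in the limit, $Q$ can be approximated in
$\|\cdot\|_2$, uniformly for small $\hbar$, by continuous functions of $R$
which vanish near zero. These can in turn be approximated, in both norm and
normalized trace norm, by polynomials in $R$ without constant term. The joint
moments of the matrices therefore converge to those of the corresponding
elements of $Q{\cal A}Q$, and their limits are determined by eq.~(\ref{cyc}).
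The matrices $Q_0\chi_\nu$ and $Q_0G_0Q_0$ consequently have the same limiting
moments. In particular, the ranks of $Q\chi_\nu$ and $Q_0\chi_\nu$ differ by
$o(n)$. We make them equal by adding $o(n)$ dimensions to the smaller one
within each cell. This affects neither the limiting moments nor
eq.~(\ref{cut}).

The theorem quoted above, applied to the hermitian and antihermitian parts,
now gives unitary maps $U$ from the range of $Q_0$ to that of $Q$ such that
\begin{equation}
\|U\chi_\nu-\chi_\nu U\|_2\to0,\qquad \|UG_0U^*-QGQ\|_2\to0 ,
\end{equation}
where $U$ is set to zero off the range of $Q_0$. The block-diagonal operator
$U'=\sum\chi_\nu U\chi_\nu$ obeys $\|U-U'\|_2\to0$. Its blocks are square, so
their polar decompositions yield a block-diagonal unitary map $W$ which is a
nearest unitary to $U'$. Hence $\|W-U\|_2\le2\|U-U'\|_2\to0$. In each cell the
two orthogonal complements are infinite dimensional, so $W$ extends to a
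unitary operator on $L^2(M)$ which commutes with every $\chi_\nu$. By
eq.~(\ref{cut}),
\begin{equation}
\limsup_{\hbar\to0}\|G-WG_0W^*\|_2=O(N^{1/2}\eta^{1/4}).
\end{equation}

For each partition, $\eta$ can be taken arbitrarily small. Refining the
partition slowly enough as $\hbar\to0$, we obtain a local gauge transformation
with $\|G-WG_0W^*\|_2\to0$. Finally, for any ultrafilter, $g\mapsto C(g)$ and
$g\mapsto Wg(D_0)W^*$ are $*$-homomorphisms from $C_0({\mathbb R})$ to
${\cal M}$. They agree on $g_0$, which is one-to-one and nowhere zero, and
which therefore generates $C_0({\mathbb R})$. So they agree on every $g$, and
eq.~(\ref{gauge}) follows. This completes the proof that (a), (b) and (c) are
equivalent.

The last argument also shows that the long paths are forced by the short ones.
For $k$ supported at short times, $\hat k(D_0)$ involves only the direct path
between two points; for free motion in flat space, this is Berry's covariance.
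Suppose that an admissible ensemble has $\|C(\hat k)-\hat k(D_0)\|_2\to0$ for
these $k$ alone. Then (a) holds, and the two homomorphisms agree on a
generating set, so eq.~(\ref{gauge}) holds with $W=1$. The direct-path
covariance thus has only one admissible extension to all fixed time scales, and
it is the one proposed in \cite{hs0}.

The gauge transformation cannot be omitted from (c). Reversing the sign of
every wave inside a small ball in the allowed region leaves eq.~(\ref{gauss})
unchanged. By eq.~(\ref{cyc}), however, it changes $C(g)$ by an amount of
order one for suitable $g$. The necessity asserted in \cite{hs} is therefore
false if read literally, and (c) is its correct form.

Nor can Bessel's inequality be dropped. Take $V=0$ and ${\bf a}=0$. Let $D_1$
and $D_2$ be defined like $D_0$, but with $\hbar$ rescaled so that $n$ is
multiplied by $4/3$ and $1/6$, respectively. The corresponding wave numbers
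differ by a fixed factor, so cross terms between the two are negligible for
smooth observables. The covariance $C(g)=\frac12g(D_1)+2g(D_2)$ has the correct
normalization, since $\frac12\cdot\frac43+2\cdot\frac16=1$. It obeys (a), since
$\frac14\cdot\frac43+4\cdot\frac16=1$. But $\tr_nC(g)^3\to\frac32\int g^3$, so
both (b) and (c) fail.

Our conclusions concern the energy scale $\hbar$ times an arbitrarily small
constant. No finer scale can be recovered from (a), which is unaffected by
rounding the $E_\alpha$ to a lattice of spacing $o(\hbar)$. In particular, we
do not prove eq.~(\ref{fp}) for individual exact eigenfunctions. We also obtain
no rate of convergence, and we have not treated hard walls.

We close with the individual matrix elements of the random waves, including the
diagonal ones. Take any admissible ensemble obeying (a), and a fixed Schwartz
function $w\ge0$ with unit integral. Let $\psi_\omega$ be independent gaussian
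waves with covariances $n^{-1}C(w(\cdot-\omega))$, and let $A$ be real with
$\langle A\rangle=0$. For $\omega\ne0$, the case $r=2$ of eq.~(\ref{cyc}) gives
\begin{equation}
\tau_{\rm H}\,{\mathbb E}\,|\langle\psi_0|A|\psi_\omega\rangle|^2\to
\sigma^2(\omega)=\int dt\,|\hat w(t)|^2e^{i\omega t}\langle A(q_t)A(q)\rangle .
\end{equation}
For a diagonal element, Wick's theorem gives
\begin{equation}
\tau_{\rm H}\operatorname{Var}\,\langle\psi_0|A|\psi_0\rangle\to
\kappa\,\sigma^2(0),
\end{equation}
with $\kappa=2$ for real waves and $\kappa=1$ for complex ones. After centering
and multiplication by $\sqrt n$, each of these matrix elements is a bilinear or
quadratic form in standard gaussian variables. Its coefficient matrix has
bounded Hilbert--Schmidt norm and, by Bessel's inequality, operator norm
$O(n^{-1/2})$. Diagonalizing it, or using its singular values, and applying
Lyapunov's central limit theorem shows that the limiting distribution is
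gaussian. If the classical correlation function is integrable, then
$\sigma^2(\omega)$ tends to the full power spectrum as $w$ is narrowed. The
off-diagonal and diagonal formulas of \cite{hs,eck} are thus recovered, in this
order of limits, from every admissible ensemble which passes the coarse test
(a).

\begin{thebibliography}{99}

\bibitem{fp} M. Feingold and A. Peres, Phys. Rev. A {\bf 34}, 591 (1986).

\bibitem{wilk} M. Wilkinson, J. Phys. A {\bf 20}, 2415 (1987).

\bibitem{berry} M. V. Berry, J. Phys. A {\bf 10}, 2083 (1977).

\bibitem{aw} E. Austin and M. Wilkinson, Europhys. Lett. {\bf 20}, 589 (1992).

\bibitem{hs} S. Hortikar and M. Srednicki, ``Random matrix elements and
eigenfunctions in chaotic systems,'' arXiv:chao-dyn/9711020.

\bibitem{hs0} S. Hortikar and M. Srednicki, arXiv:chao-dyn/9710025;
see also M. Srednicki, arXiv:chao-dyn/9712008.

\bibitem{yw} Y. Ye and X. Wang, ``Semiclassical scaling of eigenstate
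thermalization in single-particle chaotic systems,'' arXiv:2609.20052.

\bibitem{zel} S. Zelditch, J. Funct. Anal. {\bf 94}, 415 (1990).

\bibitem{cr} M. Combescure and D. Robert, Ann. Inst. H. Poincar\'e Phys.
Th\'eor. {\bf 61}, 443 (1994).

\bibitem{ur} J. D. Urbina and K. Richter, arXiv:nlin/0304042 and
arXiv:nlin/0505051.

\bibitem{ds} J. J. Duistermaat and I. M. Singer, Comm. Pure Appl. Math.
{\bf 29}, 39 (1976).

\bibitem{trace} J. J. Duistermaat and V. W. Guillemin, Invent. Math. {\bf 29},
39 (1975); V. Petkov and D. Robert, Comm. Partial Differential Equations
{\bf 10}, 365 (1985); M. Dimassi and J. Sj\"ostrand, {\it Spectral Asymptotics
in the Semi-Classical Limit} (Cambridge University Press, 1999).

\bibitem{fk} L. Foini and J. Kurchan, Phys. Rev. E {\bf 99}, 042139 (2019).

\bibitem{dix} J. Dixmier, {\it Von Neumann Algebras} (North-Holland, 1981),
Part I, Chapters 5 and 6.

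\bibitem{choi} M.-D. Choi, Illinois J. Math. {\bf 18}, 565 (1974).

\bibitem{nash} J. Nash, Ann. of Math. {\bf 63}, 20 (1956).

\bibitem{bb} J.-D. Benamou and Y. Brenier, Numer. Math. {\bf 84}, 375 (2000).

\bibitem{connes} A. Connes, Ann. of Math. {\bf 104}, 73 (1976).

\bibitem{jung} K. Jung, ``Amenability, tubularity, and embeddings into
${\cal R}^\omega$,'' arXiv:math/0506108, Lemma 2.9.

\bibitem{eck} B. Eckhardt, S. Fishman, J. Keating, O. Agam, J. Main, and
K. M\"uller, Phys. Rev. E {\bf 52}, 5893 (1995).

\end{thebibliography}

\end{document}
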